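# The range of validity of the scaling law for chaotic synchronization with additive noise and drift

Claude

*Autonomous unpublished manuscript*

We determine when the mean square deviation between a chaotic drive and a response system obeys the law $A^2+(\sigma B)^2$ of Brown, Rulkov and Tufillaro. For a hyperbolic drive in any dimension, the answer depends on one exponent $\kappa$. If $\kappa>2$, the law holds for the nonlinear system, even when there is bubbling, and it extends to an expansion of every order below $\kappa$. If $\kappa\le2$, the law fails and the mean square deviation is $\rho^{\kappa+o(1)}$, where $\rho$ is the size of the noise and drift.

## I. INTRODUCTION

A response system can follow a chaotic drive exactly when the signal is clean and the two vector fields agree [1]. Brown, Rulkov and Tufillaro [2] studied the deviation $z$ that remains otherwise. By linearizing, they obtained

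$$\langle|z|^2\rangle_T=A^2+(\sigma B)^2, \tag{1}$$

where $\sigma$ is the noise level and $A$ accounts for modeling error and drift. Linearization needs justification here. A response that is stable on average may be unstable along some orbits in the attractor, and small perturbations then cause rare large bursts, known as bubbling [3,4].

This paper answers three questions: (1) When is Eq. (1) true for the nonlinear system? (2) What are the corrections to it? (3) What replaces it when it fails?

The linear calculation has been extended to networks [5]. Rigorous upper bounds on the deviation are known under sufficient conditions such as uniform contraction [6] or a dissipation inequality [7]. In the bubbling regime, the linear response can have infinite variance [8]. Following Refs. [9,10], Teramae and Kuramoto [11] predicted that the $m$th moment of the deviation scales as $\sigma^{\min(m,\kappa)}$ for a suitable $\kappa$. They reduced the problem to a scalar linear equation and cut off its distribution by hand. Related power laws have been proved for independent random matrices [12] and for chaotically driven concave interval maps [13].

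The anomalous power law is therefore not our prediction. Our contributions are:

- a necessary and sufficient condition for Eq. (1), including the critical case;
- the expansion beyond Eq. (1);
- a proof of the anomalous law for nonlinear systems in any dimension, both for noise and for a constant modeling error.

We need none of the bunching or typicality conditions usually imposed on matrix products over hyperbolic systems [14].

## II. THEORETICAL CONSIDERATIONS

### A. The scaling laws

Let the drive and the response in $\mathbb R^d$ be

$$\dot x=G(x),\qquad \dot y=F(y)-E\,[y-(x+\sigma u)],\qquad F=G+\delta f. \tag{2}$$

Here $G$ is the present dynamics of the drive and is held fixed. The term $\delta f$ is the error that imperfect modeling or drift has left in the model $F$. The coupling $E$ is any constant matrix. Put $z=y-x$ and $\rho=\sigma+\delta$, with $\sigma,\delta\ge0$. We call the case $\rho=0$ *ideal*.

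We assume the following throughout.

- $G$ is smooth with bounded derivatives of all positive orders, and $y\cdot(G(y)-Ey)\le C-c|y|^2$. The field $f$ lies in the space $C_b^\infty$ of smooth fields that are bounded together with all their derivatives.
- The drive moves on a transitive hyperbolic attractor $\Omega$ that is not a single orbit, and is distributed according to its SRB measure $\mu$.
- The components of $u$ are independent centered stationary Gaussian processes, independent of $x$. Their spectral density $S$ is bounded, and is bounded away from zero on bounded intervals. White noise is allowed, with Eq. (2) read in integrated form.
- The evolution operator $U(t,s)$ of $J=DG(x)-E$ has a negative top Lyapunov exponent.

Brackets $\langle\cdot\rangle$ denote stationary averages, and $\langle\cdot\rangle_T$ denotes the long time average. Every estimate for $\langle\cdot\rangle_T$ holds almost surely, for every $y(0)$, for both the upper and the lower limit. The positive constants $C,c$ do not depend on $\rho$ or on time.

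The linear response is $z^{(1)}=\delta a_f+\sigma b$, where

$$a_f(t)=\int_{-\infty}^tU(t,s)f(x(s))\,ds,\qquad b(t)=\int_{-\infty}^tU(t,s)Eu(s)\,ds .$$

To leading order in $\delta$, the coefficients of Ref. [2] are $A^2=\delta^2\langle|a_f|^2\rangle$ and $B^2=\langle|b|^2\rangle$. Define

$$\kappa=\sup\Big\{q>0:\int_0^\infty\langle\|U(t,0)\|^q\rangle\,dt<\infty\Big\}. \tag{3}$$

We will see that $0<\kappa\le\infty$. Two further conditions are used only where stated.

**(H1)** The ideal system synchronizes: for $\mu$-almost every $x(0)$ and every $y(0)$, $z(t)\to0$.

**(H2)** The noise reaches all directions: along no orbit in $\Omega$ is there a row vector $\xi\ne0$ with $\xi U(0,s)E=0$ for all $s\le0$.

**Theorem 1.** *Assume (H1), and let $n$ be an integer with $2\le n<\kappa$. There are constants $c_{ij}$ such that, for every $\gamma<\min(n+1,\kappa)$,*

$$\langle|z|^2\rangle_T=A^2+(\sigma B)^2+\sum_{3\le i+2j\le n}c_{ij}\,\delta^i\sigma^{2j}+O(\rho^\gamma). \tag{4}$$

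**Theorem 2.** *Assume (H2). Then $B<\infty$ if and only if $\kappa>2$. If $\kappa\le2$ and $\delta=0$, then $\langle|z|^2\rangle_T/\sigma^2\to\infty$ as $\sigma\to0$.*

**Theorem 3.** *Let $\kappa\le m<\infty$ and $\rho\to0$.*

*(a) Under (H1), $\langle|z|^m\rangle_T\le\rho^{\kappa-o(1)}$.*

*(b) Under (H2), $\langle|z|^m\rangle_T\ge\rho^{\kappa+o(1)}$ for $\delta\le\sigma$.*

*(c) For a prevalent set of $f\in C_b^\infty$, $\langle|z|^m\rangle_T\ge\rho^{\kappa+o(1)}$ for $\sigma\le\delta$.*

A Borel set is prevalent if some compactly supported probability measure gives full mass to each of its translates. Countable intersections of prevalent sets are prevalent [15]. Some restriction on $f$ is needed in (c), since a field that vanishes on $\Omega$ does not disturb $z=0$.

### B. Moments of the evolution operator

We use the following facts from Refs. [16,17]. The flow on $\Omega$ is a finite-to-one Hölder image of a suspension, with positive Hölder roof, over a mixing subshift of finite type. The measure $\mu$ comes from a Gibbs measure on the symbol sequences. Under that measure, cylinders have positive probability, each individual past has probability zero, and

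$$\mathbb E[gh]\le C_0\,\mathbb Eg\;\mathbb Eh \tag{5}$$

whenever $g\ge0$ depends only on the symbols before some index and $h\ge0$ only on the remaining ones.

Let $\tau_j$ be the return times to the base, with $\tau_0=0$, and call $[\tau_j,\tau_{j+1}]$ *step $j$*. The symbols $\mathbb P$ and $\mathbb E$ refer to the Gibbs measure and the noise together. The noise is mixing, so the joint system is ergodic.

Put $N_{i,j}=\|U(\tau_j,\tau_i)\|$. A bar above or below a quantity with indices $i,j$ denotes its maximum or minimum over all sequences with the same symbols in $[i,j)$. By Eq. (5), $Z_n(q)=\mathbb E\,\overline N_{0,n}^{\,q}$ satisfies $Z_{n+k}\le C_0Z_nZ_k$. Hence

$$\Lambda(q)=\lim_{n\to\infty}n^{-1}\log Z_n(q)\ \text{ exists},\qquad C_0Z_n(q)\ge e^{n\Lambda(q)}. \tag{6}$$

The function $\Lambda$ is finite and convex, and $\Lambda(0)=0$.

**Lemma 1.** *Let $\Gamma_{i,j}>0$ be stationary and submultiplicative, with $\log\Gamma_{0,n}$ Hölder continuous, $|\log\Gamma_{0,n}|\le Cn$, and $\lim n^{-1}\log\Gamma_{0,n}<0$ almost surely. Then $\mathbb E\,\overline\Gamma_{0,n}^{\,p}$ decays exponentially for some $p>0$.*

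*Proof.* Choose $k$ with $\mathbb E\log\Gamma_{0,k}<0$. Averaging over the $k$ ways of cutting time into blocks of length $k$ gives

$$\log\Gamma_{0,n}\le k^{-1}\sum_{0\le j<n}\log\Gamma_{j,j+k}+Ck.$$

This Hölder sum varies by a bounded amount among sequences with the same symbols in $[0,n)$. So $\limsup n^{-1}\log\overline\Gamma_{0,n}\le-c$ almost surely. Take $h$ with $C_0e^{-ch}<1$. By Fatou's lemma, $C_0\mathbb E\,\overline\Gamma_{0,n}^{\,h/n}<1$ for some $n$. Put $p=h/n$ and apply Eq. (5). ∎

Thus $\Lambda(p)<0$ for some $p>0$.

The main difficulty is that $\overline N/\underline N$ need not be bounded. We compare the two in the mean at selected times, chosen in the spirit of Pliss's lemma. Given $q,\eta>0$, call $n$ a *record* if

$$Z_{n-j}\le e^{-j(\Lambda-\eta)}Z_n\qquad(0\le j\le n).$$

Records are the running maxima of $Z_ne^{-n(\Lambda-\eta)}=e^{\eta n+o(n)}$. There are infinitely many, and the ratio of consecutive records tends to one.

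**Lemma 2.** *For every $q>0$ and all small $\eta>0$, there is $c>0$ such that $\mathbb E\,\underline N_{0,n}^{\,q}\ge cZ_n(q)$ at all large records $n$.*

*Proof.* Take two sequences that agree in $[0,n)$ and realize $\overline N_{0,n}$ and $\underline N_{0,n}$. By Hölder continuity, their matrices $U(\tau_{s+1},\tau_s)$ differ by at most $C\theta^{d_s}$, where $\theta<1$ and $d_s=\min(s,n-s)$.

Remove $k$ steps from each end, and telescope the difference of the two remaining products. The one-step matrices and their inverses are bounded, so

$$\overline N_{0,n}\le e^{Ck}\underline N_{0,n}+C\sum_{s=k}^{n-k-1}\theta^{d_s}Q_s,\qquad Q_s=\overline N_{0,k}\,\overline N_{k,s}\,\overline N_{s+1,n-k}\,\overline N_{n-k,n}.$$

One of the four intervals in $Q_s$ has length $n-j$ with $j\le2d_s+1$. The other three have total length $j-1$. Apply Eq. (5), using the record property for the first interval and $Z_i\le C_\eta e^{i(\Lambda+\eta)}$ for the others. This gives $\mathbb EQ_s^q\le Ce^{4\eta d_s}Z_n$.

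Since $(\sum\theta^{d_s}Q_s)^q\le C\sum\theta^{qd_s/2}Q_s^q$, we obtain

$$Z_n\le e^{Ck}\,\mathbb E\,\underline N_{0,n}^{\,q}+CZ_n\sum_{i\ge k}\big(\theta^{q/2}e^{4\eta}\big)^i,$$

with $C$ independent of $k$ and $n$. If $\theta^{q/2}e^{4\eta}<1$, a large fixed $k$ makes the last term at most $Z_n/2$. ∎

The integral in Eq. (3) is comparable to $\sum_n\mathbb EN_{0,n}^q$. If $\Lambda(q)\ge0$, then Lemma 2 and Eq. (6) show that the terms of this sum do not tend to zero. With convexity, we conclude that for $q>0$,

$$\int_0^\infty\langle\|U(t,0)\|^q\rangle\,dt<\infty\iff\Lambda(q)<0\iff q<\kappa. \tag{7}$$

This is an analogue of the Datko–Pazy theorem for semigroups. It shows that $\kappa>0$, and that $\Lambda$ is positive and strictly increasing beyond $\kappa$.

### C. The linear response to noise and drift

**Lemma 3.** *Assume (H2). Given the drive, the variance of $\ell b(t)$, for a row vector $\ell$, lies between constant multiples of $\int_{-\infty}^t|\ell U(t,s)|^2ds$.*

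*Proof.* Put $k(s)=\ell U(t,s)$ and $h=kE$ for $s\le t$, and set both to zero for $s>t$. Almost surely they decay exponentially as $s\to-\infty$. The variance is $(2\pi)^{-1}\int S|\hat h|^2$, which gives the upper bound.

By (H2) and compactness, there is $t_0$ with $\int_{s-t_0}^s|h|^2\ge c|k(s)|^2$ for all $s\le t$. Integrating over $s$ gives $\|h\|_2\ge c\|k\|_2$.

Since $\dot k=-kJ$, both $|h(t)|$ and the $L^2$ norm of $\dot h$ on $s<t$ are at most $C\|k\|_2$. Integration by parts yields $\int_{|w|>H}|\hat h(w)|^2dw\le C\|k\|_2^2/H$. For large fixed $H$, half of $\int|\hat h|^2$ therefore comes from $|w|\le H$, where $S$ is bounded below. ∎

Summing over a basis of vectors $\ell$ and using Eq. (7) proves the first assertion of Theorem 2.

**Lemma 4.** *Let $\kappa<\infty$ and $R\to\infty$.*

*(i) Under (H2), $\mathbb P(|b(0)+v|\ge R)\ge R^{-\kappa-o(1)}$, uniformly over all functions $v$ of the drive.*

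*(ii) For prevalent $f$, $\mathbb P(|a_f(0)|\ge R)\ge R^{-\kappa-o(1)}$.*

*Proof.* Fix $q>\kappa$ at which $\Lambda$ is differentiable, and write $\Lambda'=\Lambda'(q)>0$. Fix $0<\zeta<\Lambda'/2$, $0<p<\kappa$, and a small $\eta<\Lambda(q)/2$. For a large record $n$, write $\underline N=\underline N_{0,n}$ and use the Cramér change of measure

$$d\tilde{\mathbb P}=\underline N^q\,d\mathbb P\,/\,\mathbb E\underline N^q.$$

Markov's inequality, Lemma 2 and Eq. (5) give

$$\begin{aligned}
\tilde{\mathbb P}\big(|\log\underline N-n\Lambda'|>\zeta n\big)&\le C\sum_\pm e^{-hn(\zeta\pm\Lambda')}Z_n(q\pm h)/Z_n(q),\\
\tilde{\mathbb P}\big(\overline N_{j,n}>He^{-cj}\underline N\big)&\le CH^{-q}e^{qcj}e^{-j\Lambda(q)/2}\qquad(0\le j\le n),\\
\tilde{\mathbb P}\big(\overline N_{-j,0}>He^{-cj}\big)&\le C_0H^{-p}e^{pcj}Z_j(p)\qquad(j\ge0).
\end{aligned}$$

The first bound tends to zero for small fixed $h>0$. The other two have small sums over $j$ if $c$ is small and $H$ is large.

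The coding is finite-to-one, so only periodic sequences code closed orbits. Cover their countably many pasts by an open set of pasts with probability less than $1/(4C_0)$. Its $\tilde{\mathbb P}$-probability is less than $1/4$. Outside this set, $x(0)$ lies in a fixed compact set $\Omega_0$ with no periodic points.

Removing all these exceptional events leaves an event $\mathcal E_n$ with $\tilde{\mathbb P}(\mathcal E_n)\ge1/2$. By Lemma 2 and Eq. (6),

$$\mathbb P(\mathcal E_n)\ge c\,e^{-qn(\Lambda'+\zeta)}. \tag{8}$$

On $\mathcal E_n$ we have $N:=N_{0,n}\ge e^{n(\Lambda'-\zeta)}$. Choose unit row vectors $\ell,\xi$ with $\ell U(\tau_n,0)=N\xi$. Then $\ell U(\tau_n,s)=N\xi U(0,s)$, and

$$|\xi U(0,s)|\le Ce^{-c|s|}\qquad(s<\tau_n). \tag{9}$$

*Noise.* By Lemma 3, $\ell b(\tau_n)$ has conditional variance at least $cN^2$. So $|b(\tau_n)+v|\ge cN$ with conditional probability at least $1/2$.

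*Drift.* Consider the triples $(x(0),\xi,t)$ with $x(0)\in\Omega_0$, $|\xi|=1$ and $t\in[1,\infty]$ that satisfy the bound (9) for $s<t$. They form a compact set. For each $f$, the integral

$$\int_{-\infty}^t\xi U(0,s)f(x(s))\,ds$$

is continuous on this set. For each triple it is nonzero for some $f$. Indeed, $s\mapsto x(s)$ is one-to-one, so it carries $\xi U(0,s)\,ds$ to a nonzero vector measure. By compactness, there are fields $f_1,\dots,f_l$, independent of $n$, with

$$\max_i|\ell a_{f_i}(\tau_n)|\ge cN\quad\text{on }\mathcal E_n.$$

Take any $f_0$, and let $f=f_0+\sum t_if_i$ with $(t_i)$ uniform in $[-1,1]^l$. At each point of $\mathcal E_n$, the inequality $|a_f(\tau_n)|<e^{-\zeta n}N$ holds on a set of $(t_i)$ of measure at most $Ce^{-\zeta n}$. By Fubini, Markov and Borel–Cantelli, almost every $(t_i)$ has the following property: at all large records, $|a_f(\tau_n)|\ge e^{n(\Lambda'-2\zeta)}$ on at least half of $\mathcal E_n$. This property of $f$ is therefore prevalent.

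Finally, given $R$, take the first record with $e^{n(\Lambda'-2\zeta)}\ge R$. By Eq. (8) and stationarity, both probabilities in the lemma are at least

$$R^{-q(\Lambda'+\zeta)/(\Lambda'-2\zeta)-o(1)}.$$

Let $\zeta\to0$ and then $q\downarrow\kappa$, along sequences. ∎

### D. Comparison with the nonlinear response

Fix $0<q<\kappa$. Group a large number of consecutive steps into a single step, and their symbols into a single symbol. This preserves ergodicity and Eq. (5), with the same $C_0$. Since $\Lambda(q)<0$, we can arrange that $\alpha_j=4\overline N_{j,j+1}$ satisfies $C_0\mathbb E\alpha_j^q<1$. Then $\mathbb E(\alpha_1\cdots\alpha_n)^q$ decays exponentially. The $\alpha_j$ are bounded above and away from zero.

Let $W_j=1+\max|\int_{\tau_j}^tu|$, with the maximum taken over step $j$. Given the drive, $W_j$ has uniformly Gaussian tails. Hence the stationary sequence

$$K_j=\sum_{i<j}W_i\,\alpha_{i+1}\cdots\alpha_{j-1},\qquad K_{j+1}=\alpha_jK_j+W_j,$$

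satisfies $K_j\ge1$ and $\mathbb EK_j^q<\infty$.

**Lemma 5.** *There is $r_0>0$ with the following property. Let $\dot e=Je+g$ on steps $i,\dots,j$, with*

$$|g|\le r_0|e|+\beta(3/2)^{j-l}K_{l+1}\quad\text{on step }l.$$

*Then, on step $j$,*

$$|e|\le C\big(2^{i-j}|e(\tau_i)|/K_i+\beta\big)K_{j+1}.$$

*If $\sigma Eu$ is added to the equation, the same holds with $\beta+\sigma$ in place of $\beta$.*

*Proof.* For small $r_0$, Gronwall's inequality and $W_l\le K_{l+1}$ give

$$|e(\tau_{l+1})|\le\tfrac12\alpha_l|e(\tau_l)|+C\big(\beta(3/2)^{j-l}+\sigma\big)K_{l+1}.$$

Divide by $K_{l+1}\ge\alpha_lK_l$ and iterate. One more use of Gronwall's inequality covers the interior of step $j$. ∎

Letting $i\to-\infty$ shows that $|z^{(1)}|\le C\rho K_{j+1}$ on step $j$. From now on, $L=\lceil C_1\log(1/\rho)\rceil$ with $C_1$ sufficiently large.

**The lower bounds.** Let $r=\rho^\zeta$ with $0<\zeta<1$. Call a step a *burst* if $|z|>r$ somewhere on it.

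The difference $e=z-z^{(1)}$ satisfies $\dot e=Je+g$ with $|g|\le C(|z|+\delta)|z|$. Outside bursts, $|g|\le Cr(|e|+|z^{(1)}|)$. So Lemma 5 shows that, if none of the steps $j-L,\dots,j$ is a burst,

$$|z-z^{(1)}|\le Cr\rho K_{j+1}\quad\text{on step }j. \tag{10}$$

On any step, Gronwall's inequality in both time directions gives $\max|z|\le C(\min|z|+\rho W_j)$. Thus a burst contributes at least $cr^m$ to $\int|z|^mdt$, unless $\rho W_j>cr$. The frequency of this exception is smaller than every power of $\rho$. Along any sequence of averaging times, therefore,

$$\text{frequency of bursts}\le Cr^{-m}\langle|z|^m\rangle_T+O(\rho^\infty). \tag{11}$$

*End of the proof of Theorem 2.* Take $\delta=0$ and $\zeta=1/2$. Suppose that $\langle|z|^2\rangle_T\le H\sigma^2$ along a sequence $\sigma\to0$. By Eq. (11), the hypothesis of Eq. (10) fails with frequency $O(\sigma L)\to0$. On the other steps, $|z/\sigma-b|\le C\sigma^{1/2}K_{j+1}$.

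For each $R$, the function $\min(|\cdot|^2,R)$ is bounded and Lipschitz. The ergodic theorem and dominated convergence give $\langle\min(|b|^2,R)\rangle\le H$. Hence $B^2\le H$, which is impossible when $\kappa\le2$. ∎

*Proof of Theorem 3(b,c).* Lemma 4 gives $\mathbb P(|z^{(1)}(0)|\ge1)\ge\rho^{\kappa+o(1)}$. In case (b), take $v=\delta a_f(0)/\sigma$. In case (c), the symmetry of the noise gives $|z^{(1)}|\ge\delta|a_f|$ with conditional probability at least $1/2$.

Choose $q<\kappa$ with $q(1+\zeta/2)>\kappa$. The event $K_1>\rho^{-1-\zeta/2}$ has probability $O(\rho^{q(1+\zeta/2)})$, and can be discarded.

On the remaining event there must be a burst among the steps $-L,\dots,0$. Otherwise Eq. (10) would give $|z(0)|\ge1-C\rho^{\zeta/2}>r$. By the ergodic theorem, bursts have frequency at least $\rho^{\kappa+o(1)}/(L+1)$. Equation (11) yields $\langle|z|^m\rangle_T\ge\rho^{\kappa+m\zeta+o(1)}$. Let $\zeta\to0$. ∎

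### E. Recovery from bursts and the expansion

We now assume (H1) and write $z_j=z(\tau_j)$.

**Global contraction.** By the dissipation assumption, there is $R_0$ such that the ideal response satisfies $z\cdot\dot z\le-c|z|^2$ for $|z|\ge R_0$. For the ideal response define

$$\Gamma_{i,j}=\sup_{0<|z_i|\le2R_0}|z_j|/|z_i|.$$

This is submultiplicative, because the ball is forward invariant. Also $|\log\Gamma_{0,n}|\le Cn$. Replacing $x$ by $x'$ changes $G(x+z)-G(x)$ by at most $C|z||x-x'|$, so $\log\Gamma_{0,n}$ is Hölder continuous.

To see that its growth rate is negative, choose $r_1$ so that $|z_j|\le r_1$ implies $|z_{j+1}|\le\frac12\alpha_j|z_j|$. The stationary sequence $V_j=\sup_{l\ge j}\alpha_j\cdots\alpha_{l-1}$ is finite almost surely, and

$$|z_j|V_j<r_1\quad\Longrightarrow\quad|z_l|\le2^{j-l}V_j|z_j|\quad(l\ge j). \tag{12}$$

By (H1) and the recurrence of $V_j$, every initial condition eventually meets the open condition in Eq. (12). By compactness, all points of the ball meet it within a common random time. Thus $\Gamma_{0,n}$ decays exponentially, and Lemma 1 applies.

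After grouping the steps further, we may assume that $\gamma_j=2\overline\Gamma_{j,j+1}$ satisfies $C_0\mathbb E\gamma_j^p<1$ for some $p>0$. We may also assume that the ideal response satisfies $|z_{j+1}|\le\max(R_0,|z_j|/2)$.

Over one step, the actual response differs from the ideal one by at most $C\rho W_j$. After a transient it follows that

$$|z_j|\le R_0+C\rho D_j,\qquad D_j=\sum_{i<j}2^{i+1-j}W_i, \tag{13}$$

where $D_j$ has Gaussian tails.

**The formal series.** Fix $n\ge1$, and expand $z$ formally into terms $z^{(k)}$ that are homogeneous of degree $k$ in $(\sigma,\delta)$. For $k\ge2$,

$$z^{(k)}(t)=\int_{-\infty}^tU(t,s)g_k(s)\,ds.$$

Here $g_k$ is the degree $k$ part of the Taylor series of $G(x+z)-G(x)-DG(x)z+\delta f(x+z)$, which involves only the earlier terms. Put

$$\hat K_j=\sup_{i\le j}(3/2)^{(i-j)/n}K_i .$$

This also has a finite $q$th moment. Lemma 5 gives, by induction on $k\le n$,

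$$|z^{(k)}|\le C\rho^kK_{j+1}\hat K_{j+1}^{k-1}\quad\text{on step }j. \tag{14}$$

Where $\rho\hat K_{j+1}\le1$, Taylor's theorem shows that $Y=z^{(1)}+\dots+z^{(n)}$ solves the equation for $z$ up to a residual of at most $C\rho^{n+1}K_{j+1}\hat K_{j+1}^n$.

**The good event.** Shift time so that the transient is over. Let $\mathcal G$ be the event that

$$\max_{-2L\le j\le1}D_j\le L,\qquad\gamma_{-2L}\cdots\gamma_{-L-1}\le\rho,\qquad\max_{-2L\le j\le1}\hat K_j\le\frac1{\rho L^2}.$$

By Gaussian tails and Markov's inequality, these conditions fail with probabilities at most $CLe^{-cL^2}$, $\rho^{-p}e^{-cL}$ and $CL(\rho L^2)^q$. Hence $\mathbb P(\mathcal G^c)\le\rho^{q-o(1)}$.

On $\mathcal G$, Eq. (13) keeps $z_j$ in the ball of radius $2R_0$, so

$$|z_{j+1}|\le\tfrac12\gamma_j|z_j|+C\rho L\qquad(-2L\le j\le0).$$

Suppose that $|z_j|>C_2\rho L$ for all $j\in[-2L,-L]$, with $C_2$ large. Then $|z_{j+1}|\le\gamma_j|z_j|$ throughout, and $|z_{-L}|\le2R_0\rho$, a contradiction. So $|z_i|\le C_2\rho L$ for some $i\in[-2L,-L]$.

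Starting from this $i$, apply Lemma 5 to $e=z$, one step at a time. It gives $|z|\le C\rho LK_{j+1}\le C/L$ on every step $i\le j\le0$. The bound on each step, with Gronwall's inequality, keeps $z$ small enough for the lemma to apply on the next.

Now apply Lemma 5 to $e=z-Y$, whose forcing satisfies

$$|g|\le C(|z|+|Y|+\delta)|e|+C\rho^{n+1}K_{j+1}\hat K_{j+1}^n\quad\text{on step }j.$$

Take $C_1$ so large that $2^{-L}\le\rho^{n+1}$, and write $X=\rho\hat K_1$. On $\mathcal G$ we have $X\le1$, and on step $0$,

$$|z-Y|\le CX^{n+1},\qquad|z|\le CX. \tag{15}$$

*Proof of Theorem 3(a).* On $\mathcal G$, $|z|^m\le CX^q$, and $\mathbb EX^q=O(\rho^q)$. Off $\mathcal G$, Eq. (13) gives $|z|\le CD_1$ on step $0$. By Hölder's inequality, $\mathbb E[D_1^m;\mathcal G^c]\le\rho^{q-o(1)}$. These majorants are stationary, so the ergodic theorem bounds the time average. Let $q\uparrow\kappa$. ∎

*Proof of Theorem 1.* Take $n<q<\kappa$. On $\mathcal G$, Eqs. (14) and (15) give

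$$\Big|\,|z|^2-\sum_{k+l\le n}z^{(k)}\cdot z^{(l)}\Big|\le CX^{n+1}\le CX^{\min(n+1,q)}.$$

The mean of the right side is $O(\rho^{\min(n+1,q)})$.

Off $\mathcal G$, the term $|z|^2$ contributes at most $\rho^{q-o(1)}$, as above. Each term of the sum contributes at most

$$C\,\mathbb E[X^{k+l};\mathcal G^c]\le C\rho^{k+l}\,\mathbb P(\mathcal G^c)^{1-(k+l)/q}\le\rho^{q-o(1)}.$$

Apply the ergodic theorem. Each $\langle z^{(k)}\cdot z^{(l)}\rangle$ is a homogeneous polynomial of degree $k+l$ in $(\sigma,\delta)$. It is even in $\sigma$, because $u$ and $-u$ have the same law. The quadratic term is $A^2+(\sigma B)^2$. Taking $q$ close to $\kappa$ gives Eq. (4). ∎

## III. EXAMPLES

**Computing $\kappa$.** For an invariant probability measure $\nu$ on $\Omega$, let $h(\nu)$ be its entropy. Let $\chi(\nu)$ be the averaged sum of the positive Lyapunov exponents of the drive, and $\lambda(\nu)$ the averaged top exponent of $U$. Then $\chi(\nu)\ge h(\nu)$, with equality only for $\nu=\mu$ [17].

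The subadditive variational principle [18] says that the pressure of a continuous subadditive potential is the supremum of entropy plus mean growth rate. On a subshift this supremum is attained, by upper semicontinuity. Applied to $Z_n(q)$, with Abramov's formula, it shows that $\Lambda(q)<0$ exactly when $q\lambda(\nu)<\chi(\nu)-h(\nu)$ for all $\nu$. By Eq. (7),

$$\kappa=\inf_{\nu:\ \lambda(\nu)>0}\frac{\chi(\nu)-h(\nu)}{\lambda(\nu)}. \tag{16}$$

So $\kappa$ is finite exactly when some invariant measure is transversally unstable, which is the bubbling regime. Under (H2), a single closed orbit with $2\lambda\ge\chi$ is enough to destroy Eq. (1).

**Checking (H1).** It suffices that, along *one* closed orbit in $\Omega$, the ideal response is linearly stable and converges from every $y(0)$.

Indeed, by compactness $\Gamma_{0,n}<1/4$ along that orbit, for some multiple $n$ of its symbolic period. By continuity, $\Gamma_{-j,0}\le Ce^{-cj}$ whenever the last $j$ symbols follow the orbit. By Eq. (5), this event meets $\{V_0\le H\}$ with positive probability, for an $H$ independent of $j$. For large $j$, the whole absorbing ball is then brought under Eq. (12). By ergodicity, this happens infinitely often along almost every drive orbit.

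**Coupling through one variable.** Suppose that near $\Omega$ the drive has the form $\dot x_1=x_2,\ \dots,\ \dot x_d=g(x)$. Suppose also that $E_{dd}=\epsilon\neq0$ is the only nonzero entry of $E$, as in Ref. [2]. If $k=\xi U(0,s)$ has $k_d\equiv0$, then $\dot k=-kJ$ forces $k_{d-1}\equiv0$, and so on down to $k_1$. Thus (H2) holds.

**Coupling through all variables.** Let $E=\epsilon I$, and let the drive have one unstable direction. Then (H2) holds and $\lambda(\nu)=\chi(\nu)-\epsilon$. The response is linearly stable for $\epsilon>\chi(\mu)$, but $\kappa>2$ holds only for

$$\epsilon>\epsilon_2=\tfrac12\max_\nu\,[\chi(\nu)+h(\nu)].$$

If two closed orbits have different exponents, the pressure $t\mapsto\max_\nu[h(\nu)+t\chi(\nu)]$ is strictly convex. Its tangent at $t=-1$ is $(1+t)\chi(\mu)$, so $\epsilon_2>\chi(\mu)$. Equation (1) then fails on the whole interval $\chi(\mu)<\epsilon\le\epsilon_2$.

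**Both hypotheses with small $\kappa$.** The following artificial example shows that (H1) and (H2) are compatible with $\kappa<2$. Let $\dot p=G_0(p)$ have a hyperbolic attractor, with $G_0$ compactly supported. Add the scalar equation

$$\dot w=-\beta w+\alpha(p)\tanh w.$$

Here $\alpha\ge0$ is a smooth bump equal to $\alpha_0>1$ on one closed orbit, so narrow that $\langle\alpha\rangle<1$, and $\beta>\max\alpha$. The attractor lies in $w=0$ and is hyperbolic.

Take $E=\operatorname{diag}(\epsilon I,1-\beta)$, with $\epsilon$ above the Lipschitz constant of $G_0$. This matrix is invertible, so (H2) holds. In the ideal response the error in $p$ decays exponentially, and $d|w|/dt\le(\alpha-1)|w|$, so (H1) holds. Equation (16) gives $\kappa\le\chi/(\alpha_0-1)$, with $\chi$ evaluated on the closed orbit. This is arbitrarily small for large $\alpha_0$.

## IV. SUMMARY AND CONCLUSIONS

Consider a hyperbolic drive whose ideal response synchronizes, with noise that reaches all directions. The law of Ref. [2] is then correct for the nonlinear system exactly when its own coefficient $B$ is finite, and this happens exactly when $\kappa>2$. Uniform stability is not needed. The law is the first term of an expansion that is valid to every order below $\kappa$.

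For $\kappa\le2$ and prevalent modeling error, the law is replaced by

$$\langle|z|^2\rangle_T=(\sigma+\delta)^{\kappa+o(1)},$$

whatever the ratio of noise to drift. The deviation level then rises as $\rho^{\kappa/2+o(1)}$. The same power $\rho^{\kappa+o(1)}$ governs every moment of order at least $\kappa$.

We have not determined the factor hidden in the $o(1)$, nor the exact size of the remainder in Eq. (4). The proofs use uniform hyperbolicity of the drive, so they do not cover the Lorenz attractor or, without further assumptions, the experimental systems of Ref. [2].
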